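\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\lO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\begin{document}
\title{The Temperature of an Essential Observer: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of Strich's theorem that a commutation relation
$[M,N]=\lambda N$ and a cyclicity condition force a KMS-state for the dynamics
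$\exp(tM)$ to have inverse temperature $2\pi/|\lambda|$. The proof consists in
taking norms in a single identity, once on the edge of the KMS strip and once
in its interior. It needs a weaker cyclicity hypothesis than the original. We
also derive the accompanying results on passive states for essential
observers: invariance, the Reeh-Schlieder property, the form of the modular
objects and weak locality.
\end{abstract}

\section{Introduction}

In algebraic quantum field theory, stability of a state can determine the
temperature that an observer assigns to it. Borchers and Buchholz \cite{bb99}
showed this for de Sitter space-time. Anti-de Sitter space-time was treated in
\cite{bfs00} and \cite{bs04}, with passivity \cite{pw78} as the starting
point. Strich \cite{st08} extended these results to all \emph{essential}
observers. The central result of his paper is its Theorem 1, which computes
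the inverse temperature $\beta$ from an eigenvalue $\lambda$ of the adjoint
action. A later generalization is the Euler Element Theorem of Morinelli and
Neeb (\cite{mn24}, see also \cite[Theorem 2.3]{ne25}). It is formulated for
standard subspaces and also establishes that the adjoint action is
diagonalizable, a question which does not arise for essential observers and is
not treated here.

Strich's proof, modelled on \cite{bb99}, has two stages. The group law is first
continued analytically, with the help of Nelson's analytic vectors, and this
gives $|\lambda|\beta=2\pi k$ with an integer $k$. The harder stage is to
exclude $k\geq2$. It uses a further continuation in a new variable, the
edge-of-the-wedge theorem, compressions to spectral subspaces of $M$ and a
commutation theorem for spectral projections.

We keep the idea of continuing the group law, but cut off the spectrum of $N$
beforehand. The result is an identity containing one bounded operator of known
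norm. On the edge of the strip this norm must equal one, so $k$ is an integer.
If $k\geq2$, the same norm makes a bounded analytic function on a half-plane
decay exponentially along a horizontal line, so that it vanishes. None of the
tools just listed is needed.

The closest precedent I know for this last step is \cite[Section 7]{bn23}.
There Belti\c{t}\u{a} and Neeb use the Phragm\'en-Lindel\"of theorem, in an
explicit $L^2$-model of the $ax+b$ group, to limit the strips to which dilation
orbits of analytic vectors extend. That the width of a strip limits
exponential rates is also the idea behind the modular chaos bound of
\cite{dl19}. Our argument involves neither analytic vectors nor a model of the
representation.

Section 2 recalls the little that we need about invariant vectors. Section 3
contains the new proof. Section 4 derives the remaining theorems of
\cite{st08}. Its arguments are condensed from \cite{bb99}, \cite{bfs00} and
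\cite{st08}, and are given in full so that no result of these papers has to be
assumed.

\section{Essential elements and invariant vectors}

Let $G$ be a connected real Lie group with Lie algebra $\g$, and let $U$ be a
faithful, strongly continuous unitary representation of $G$ on $\Hi$. For
$m,n\in\g$ we write $U(\exp tm)=e^{tM}$ and $U(\exp tn)=e^{tN}$ with
skew-adjoint $M,N$. If $[m,n]=\lambda n$ with $\lambda\in\R$, then
$\Ad(\exp sm)n=e^{\lambda s}n$, and hence
\begin{equation}\label{aff}
e^{sM}e^{tN}=e^{te^{\lambda s}N}e^{sM}\qquad(s,t\in\R).
\end{equation}
As in \cite{st08}, this is the form in which $[M,N]=\lambda N$ is used. The
following observation goes back to Mautner \cite{ma57}.

\begin{lemma}\label{mautner}
Let $M,N$ be skew-adjoint operators satisfying \eqref{aff} with
$\lambda\neq0$. A vector $\phi$ fixed by all $e^{sM}$ is fixed by all
$e^{tN}$.
\end{lemma}
\begin{proof}
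Applying the unitary $e^{sM}$ gives
$\|e^{tN}\phi-\phi\|=\|e^{te^{\lambda s}N}\phi-\phi\|$. The right hand side
tends to $0$ as $\lambda s\to-\infty$.
\end{proof}

\begin{defi}[\cite{st08}]
An element $m\in\g$ is {\rm essential} if $\g$ is generated, as a Lie algebra,
by $m$ and the eigenvectors of $\ad m$ in $\g$ with nonzero eigenvalue.
\end{defi}

\begin{cor}\label{inv}
If $m$ is essential, a vector fixed by all $e^{sM}$ is fixed by $U(G)$.
\end{cor}
\begin{proof}
Its stabilizer is a closed subgroup of $G$. By Lemma \ref{mautner} the Lie
algebra of this subgroup contains a generating set of $\g$.
\end{proof}

\section{The value of $\beta$ for KMS-states}

Let $\A$ be a von Neumann algebra on $\Hi$ and let $M$ be skew-adjoint with
$e^{tM}\A e^{-tM}=\A$ for all real $t$. For $\beta>0$, a unit vector $\phi$
fixed by all $e^{tM}$ is a \emph{$\beta$-KMS-state} if for all $A,B\in\A$
there is a bounded continuous function $F$ on $0\leq\Im z\leq\beta$, analytic
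in the interior, with\footnote{The invariance of the vector $\phi$ is likewise
taken to come with the KMS property in the proof of \cite[Theorem 1]{st08}.
See also Section \ref{states}.}
\[
F(t)=(\phi,Ae^{tM}B\phi),\qquad F(t+i\beta)=(\phi,Be^{-tM}A\phi)
\qquad(t\in\R).
\]
We use two standard facts about such a state \cite[Section 5.3.1]{br97}.
\begin{quote}
{\bf(K1)} For $A\in\A$ the function $z\mapsto e^{zM}A\phi$ is bounded and
continuous on the strip $0\leq\Im z\leq\beta/2$, and analytic in its interior.

{\bf(K2)} If $\phi$ is cyclic for $\A$, then it is separating, and the modular
objects of $(\A,\phi)$ satisfy
\[
\Delta^{it}=e^{-\beta tM},\qquad Je^{tM}=e^{tM}J,\qquad
e^{i\beta M/2}A\phi=JA^*\phi\quad(A\in\A).
\]
\end{quote}
The only other ingredient is a classical fact from function theory.

\begin{lemma}\label{decay}
Let $f$ be bounded and analytic on the upper half-plane. If $f(x+i)$ decays
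exponentially as $x\to+\infty$ or as $x\to-\infty$, then $f=0$.
\end{lemma}
\begin{proof}
The function $\log|f|$ is subharmonic and bounded above. It is therefore
majorized by its Poisson integral (see e.g.\ \cite[Chapter II, \S4]{ga81}):
\[
\log|f(u+iv+i)|\leq\frac1\pi\int_\R\frac{v\,\log|f(x+i)|}{(x-u)^2+v^2}\,dx
\qquad(u\in\R,\ v>0).
\]
On some half-line $\log|f(x+i)|\leq-c|x|$ with $c>0$, so the integral equals
$-\infty$.
\end{proof}

We can now prove the main theorem. In \cite[Theorem 1]{st08}, $\phi$ is assumed
to be cyclic for a subalgebra of $\A$ which stays inside $\A$ under
conjugation by $e^{tN}e^{rM}$ whenever $|r|+|t|<\delta$. The single case
$r=0$, $t=\delta/2$ of that assumption implies the hypothesis below.

\begin{thm}\label{main}
Let $\phi$ be a $\beta$-KMS-state for the dynamics $e^{tM}$ on $\A$, where
$\beta>0$. Let $N\neq0$ be skew-adjoint and suppose that
\begin{enumerate}
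\item relation \eqref{aff} holds with some real $\lambda\neq0$;
\item for some real $a\neq0$, $\phi$ is cyclic for
$\B=\A\cap e^{-aN}\A e^{aN}$.
\end{enumerate}
Then $\beta=2\pi/|\lambda|$, and $Je^{tN}J=e^{-tN}$ for all real $t$.
\end{thm}
\begin{proof}
Rescaling $N$, we may take $a=1$. Let $E$ be the spectral projection of $-iN$
for a compact interval $I$. Then $T(\zeta)=e^{\zeta N}E$ is an entire function
with values in the bounded operators. If $E\neq0$, then
\begin{equation}\label{norm}
\|T(\zeta)\|=\max_{p\in\sigma}\,e^{-p\Im\zeta},
\end{equation}
where $\sigma\subset I$ is the spectrum of $-iN$ on $E\Hi$.

Let $B\in\B$. By Lemma \ref{mautner}, $e^NB\phi=e^NBe^{-N}\phi$ lies in
$\A\phi$, as does $B\phi$. Therefore
\begin{equation}\label{key}
E\,e^{zM}e^NB\phi=T(e^{\lambda z})\,e^{zM}B\phi
\qquad(0\leq\Im z\leq\beta/2).
\end{equation}
Indeed, by (K1) both sides are continuous on the strip and analytic inside,
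and by \eqref{aff} they agree for real $z$. Since $N\neq0$, we can choose $I$
with $0\notin I$ and $E\neq0$.

\emph{The edge of the strip.} Put $q=e^{i\lambda\beta/2}$. By (K2), equation
\eqref{key} at $z=i\beta/2$ reads $EJe^NB^*\phi=T(q)JB^*\phi$. As $\phi$ is
cyclic for $\B$,
\begin{equation}\label{edge}
EJe^NJ=T(q).
\end{equation}
The left hand side has norm one, so $\Im q=0$ by \eqref{norm}. Thus
$|\lambda|\beta$ is a positive integer multiple of $2\pi$.

\emph{The interior of the strip.} Suppose that $|\lambda|\beta\geq4\pi$. Then
\eqref{key} holds on $0<\Im z<2\pi/|\lambda|$, and
$w=\operatorname{sgn}(\lambda)\,e^{\lambda z/2}$ maps this strip conformally
onto the upper half-plane. For $\psi\in\Hi$ set
\[
f(w)=(\psi,E\,e^{zM}e^NB\phi)=(\psi,T(w^2)\,e^{zM}B\phi).
\]
By (K1), the first expression shows that $f$ is bounded and analytic. Since
$\Im\,(x+i)^2=2x$, the second gives
\[
|f(x+i)|\leq C\max_{p\in I}\,e^{-2px}\qquad(x\in\R).
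\]
This decays exponentially in one direction, because $0\notin I$. So $f=0$ by
Lemma \ref{decay}. Letting $z\to0$ we get $Ee^NB\phi=0$ for all $B\in\B$, and
hence $E=0$, a contradiction.

Consequently $\beta=2\pi/|\lambda|$ and $q=-1$. Equation \eqref{edge} holds
for every compact interval, and $I\nearrow\R$ gives $Je^NJ=e^{-N}$.
Conjugating with $e^{sM}$ and taking inverses yields $Je^{tN}J=e^{-tN}$ for
all $t$.
\end{proof}

\section{Application to passive states}

\subsection{Nets, Observers and Wedges}

The setting is that of \cite{st08}. The group $G$ acts by isometries (or by
conformal maps) on a space-time, and $U$ is as in Section 2. We are given an
isotonous net $\lO\mapsto\A(\lO)$ of von Neumann algebras on $\Hi$, indexed by
open sets. It is covariant: $\alpha_g(\A(\lO))=\A(g\lO)$, where
$\alpha_g(A)=U(g)AU(g)^*$. From now on $\A$ denotes the von Neumann algebra
generated by the net.

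Fix $m\in\g$ and an observer whose worldline is a timelike orbit of
$\gamma(t)=\exp(tm)$. The points with timelike $\gamma$-orbit form an open
set, and the observer's \emph{wedge} $W$ is the component of this set that
contains the worldline. A one-parameter subgroup commuting with $\gamma$
preserves this set and, by continuity, each of its components. In particular
it preserves $W$.

An inclusion $\lO_1\subset\lO_2$ is \emph{proper} if $L\lO_1\subset\lO_2$ for
some neighborhood $L$ of $1\in G$. We assume throughout:
\begin{quote}
{\bf(WA)} (Weak Additivity): $W$ properly contains an open set $\lO_0$ with
$\bigvee_{g\in G}\A(g\lO_0)=\A$.
\end{quote}

\subsection{States}\label{states}

Let $\Omega$ be a unit vector, cyclic for $\A$. Put
$\omega=(\Omega,\cdot\,\Omega)$ and $H=-iM$. The conditions on the state are
the following.
\begin{quote}
{\bf(P)} (Passivity): $H\Omega=0$, and $(V\Omega,HV\Omega)\geq0$ for every
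unitary $V\in\A(W)$ with $V\Omega$ in the domain of $H$.

{\bf(WM)} (Weak Mixing): For all $A,B\in\A(W)$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\Big(\omega(\alpha_{\gamma(t)}(A)B)
-\omega(\alpha_{\gamma(t)}(A))\,\omega(B)\Big)\,dt=0.
\]

{\bf(NC)} (Noncentrality): $\omega$ is not a trace on $\A(W)$.
\end{quote}
In \cite{bfs00} and \cite{st08} the equation $H\Omega=0$ is quoted from
\cite{pw78}. Strictly speaking, what \cite{pw78} provides is the invariance of
the \emph{state} on $\A(W)$. The equation $H\Omega=0$ is then the convention
that $H$ extends the Hamiltonian of its GNS representation, and we have made
this explicit in (P). The convention cannot be dispensed with. It is necessary
for Theorem \ref{rs}(a) below, whereas the state on $\A(W)$ does not
distinguish $\Omega$ from $u\Omega$ for a unitary $u\in\A(W)'$.

As in the papers just cited, passivity enters through the theorem of Pusz and
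Woronowicz (\cite{pw78}, see also \cite[Theorem 5.3.22]{br97}). It states that
under (P) and (WM) one of the following holds on $\A(W)$: $\omega$ is a trace;
$\Omega$ is a $\beta$-KMS-state with $0<\beta<\infty$; or $\Omega$ is a ground
state, i.e.\ $H\geq0$ on $\overline{\A(W)\Omega}$. Condition (NC) removes the
first case. In both other cases $t\mapsto e^{tM}A\Omega$, for $A\in\A(W)$, is
the continuous boundary value of a function analytic in a strip above the real
axis.

\subsection{Invariance and the Reeh-Schlieder Property}

\begin{thm}\label{rs}
Let $m$ be essential and let $\Omega$ satisfy (P), (WM) and (NC). Then
\begin{enumerate}
\item $U(g)\Omega=\Omega$ for all $g\in G$;
\item each wedge $gW$, $g\in G$, properly contains an open set $\lO$ such that
$\Omega$ is cyclic for $\A(\lO)$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (a) is Corollary \ref{inv}. For (b) we follow \cite[Section 3]{bb99}. By
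(a) and covariance it is enough to treat $W$. Choose an open neighborhood
$L=L^{-1}$ of $1$ with $L^2\lO_0\subset W$. Then $\lO=L\lO_0$ is properly
contained in $W$.

Let $\D$ be the $*$-algebra of all $B$ such that $\alpha_g(B)\in\A(\lO)$ for
$g$ in some neighborhood of $1$, which may depend on $B$. Then
$\A(\lO_0)\subset\D\subset\A(\lO)$, and each $B\in\D$ satisfies
$\alpha_g(B)\in\D$ for $g$ near $1$. We show that $\K=\overline{\D\Omega}$
equals $\Hi$.

For $\psi\perp\K$, $B\in\D$ and $g\in L$, the function
\[
t\mapsto(\psi,U(g\gamma(t)g^{-1})B\Omega)
=(U(g)^*\psi,e^{tM}\alpha_{g^{-1}}(B)\Omega)
\]
vanishes for small $|t|$. It extends analytically to a strip because
$\alpha_{g^{-1}}(B)\in\A(W)$, so it vanishes for all $t$. Hence the closed
subgroup $\{h\in G:U(h)\K=\K\}$ contains all $g\gamma(t)g^{-1}$, and its Lie
algebra contains $\Ad(g)m$ for all $g\in L$. If $[m,n]=\lambda n$ with
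$\lambda\neq0$, then $\Ad(\exp tn)m=m-t\lambda n$, so this Lie algebra
contains $n$ as well as $m$. Since $m$ is essential, $\K$ is
$U(G)$-invariant.

The projection onto $\K$ thus commutes with $U(G)$ and with $\A(\lO_0)$. By
(WA) it commutes with $\A$, and therefore
$\K\supset\overline{\A\Omega}=\Hi$.
\end{proof}

\subsection{Temperature and Modular Objects}

\begin{thm}\label{mod}
In the situation of Theorem \ref{rs}, suppose that $\dim G\geq2$ and that
$-iM$ is not positive. Then
\begin{enumerate}
\item $\ad m$ has a nonzero real eigenvalue $\lambda$, all such eigenvalues
have the same modulus, and $\Omega$ is a $\frac{2\pi}{|\lambda|}$-KMS-state
for $e^{tM}$ on $\A(W)$;
\item $\Omega$ is cyclic and separating for every $\A(gW)$, and the modular
objects of $(\A(W),\Omega)$ are given by
\[
\Delta^{it}=e^{-2\pi tM/|\lambda|},\qquad
JA\Omega=e^{i\pi M/|\lambda|}A^*\Omega\quad(A\in\A(W));
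\]
\item $Je^{tN}J=e^{-tN}$ if $[m,n]=\pm\lambda n$, and $Je^{tN}J=e^{tN}$ if
$[m,n]=0$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{rs}, $\Omega$ is cyclic for $\A(W)$. If it were a ground
state, $-iM$ would be positive on all of $\Hi$. So it is a $\beta$-KMS-state
with $0<\beta<\infty$.

Since $m$ is essential and $\g\neq\R m$, there are $n\neq0$ and
$\lambda\neq0$ with $[m,n]=\lambda n$. Take any such pair. Then $N\neq0$,
because $U$ is faithful. With $\lO\subset W$ as in Theorem \ref{rs} we have
$\exp(an)\lO\subset W$ for small $a$, and so
\[
\A(\lO)\subset\A(W)\cap e^{-aN}\A(W)e^{aN}.
\]
Theorem \ref{main} now gives (a) and the first half of (c). Part (b) follows
from (K2) and covariance.

If $[m,n]=0$, then $\exp(tn)W=W$. So $e^{tN}$ normalizes $\A(W)$ and fixes
$\Omega$. It therefore commutes with the Tomita operator $S=J\Delta^{1/2}$,
and hence with $J$.
\end{proof}

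\subsection{Weak Locality}

\begin{thm}\label{loc}
In the situation of Theorem \ref{mod}, let $[m,n_\pm]=\pm\lambda n_\pm$.
Suppose that for some real $c$ the element $r=\exp(c(n_++n_-))$ satisfies
$r^2=1$ and $\Ad(r)m=-m$. Then for every $g\in G$
\[
\omega(AB)=\omega(BA)\qquad(A\in\A(gW),\ B\in\A(grW)).
\]
\end{thm}
\begin{proof}
By invariance we may take $g=1$. In $G$ we have
$r=\lim_{k\to\infty}\big(\exp(cn_+/k)\exp(cn_-/k)\big)^k$, so Theorem
\ref{mod}(c) gives $JU(r)J=U(r^{-1})=U(r)$. From $\Ad(r)m=-m$ we get
$U(r)\Delta U(r)^*=\Delta^{-1}$. The Tomita operator of $(\A(rW),\Omega)$ is
thus $U(r)SU(r)^*=J\Delta^{-1/2}=S^*$, and
\[
\omega(AB)=(SA\Omega,B\Omega)=(S^*B\Omega,A\Omega)
=(B^*\Omega,A\Omega)=\omega(BA).\qedhere
\]
\end{proof}

This covers the $\mathfrak{sl}(2,\R)$-situation of \cite[Theorem 4]{st08}.
There $n=\frac12(n_++n_-)$ satisfies $\exp(2\pi n/\lambda)=1$ and
$(\ad n)^2m=-\lambda^2m$, so that $r=\exp(\pi n/\lambda)$ has the required
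properties.\footnote{The relation $(\ad n)^2m=-\lambda^2m$ is the one used in
the proof in \cite{st08}. It corresponds to $[n_+,n_-]=-2\lambda m$. With the
sign printed in the statement there, $n$ could not generate a compact
subgroup.}

\subsection{Minkowski space-time}

Let $G$ be the connected Poincar\'e group in dimension at least $3$, and let
$m=m_{01}$ be the boost generator of the right wedge. The elements
$m_{0j}\pm m_{1j}$ ($j\geq2$) and $p_0\pm p_1$ are eigenvectors of $\ad m$
with eigenvalues in $\{1,-1\}$. Their brackets supply the remaining generators
$m_{jk}$ and $p_j$, so $m$ is essential. The rotation generator $m_{12}$ is a
sum of eigenvectors for $+1$ and $-1$, and $r=\exp(\pi m_{12})$ satisfies
$r^2=1$ and $\Ad(r)m=-m$. In particular the nonzero operator $-iM$ is
unitarily equivalent to its negative, so it is not positive.

Theorems \ref{rs}--\ref{loc} therefore apply and give \cite[Theorem 5]{st08}.
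The state is Poincar\'e invariant, cyclic for every wedge algebra and
$2\pi$-KMS for the boosts, the boosts implement the modular group, and
opposite wedges are weakly local.

\section{Conclusion}

Both restrictions on the temperature come from the identity \eqref{key} and
the norm \eqref{norm}. On the edge of the strip they force $|\lambda|\beta$ to
be a multiple of $2\pi$, and in the interior they exclude
$|\lambda|\beta\geq4\pi$. Since the parameter of $e^{tN}$ is never varied or
required to be small, it suffices that $\phi$ be cyclic for the intersection
of the algebra with a single one of its translates.

\end{document}
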